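# The Böhm–Ştefan construction: a converse and a homotopy coherent generalisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böhm and Ştefan gave a sufficient condition, involving a second monad and a distributive law, for the cobar construction ΠT^{•+1}X of a monad to be para-cocyclic. We weaken it to a condition that is necessary and sufficient and classifies all para-cocyclic structures. This works for arbitrary ∞-categories. For locally presentable categories or their opposites, with T and Π right adjoints, we show that one universal distributive law produces every para-cocyclic structure exactly once. For T = A⊗– and Π = id on vector spaces, the original construction produces all structures if and only if the algebra A is finite-dimensional.

## 1. Introduction

Let (T, μ, η) be a monad on 𝓜, let Π: 𝓜 → 𝓒 be a functor, and let X ∈ 𝓜. These data give a cosimplicial object Z(X) with Z(X)ⁿ = ΠT^{n+1}X. Böhm and Ştefan [BS1] ask when Z(X) is *para-cocyclic*. This means that it carries endomorphisms τₙ satisfying the cocyclic relations, except that τₙ^{n+1} = id is not required. As in [BS1], the τₙ need not be invertible. Such objects are also called coduplicial [DK].

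### Known results

An *admissible septuple* for (T, Π) consists of a second monad S on 𝓜, a distributive law t: ST → TS, and a natural transformation i: ΠT → ΠS such that

$$i\circ\Pi\eta=\Pi\eta^S,\qquad i\circ \Pi\mu=\Pi\mu^S\circ iS\circ\Pi t\circ iT. \tag{1}$$

A *transposition morphism* is a map w: SX → TX such that

$$w\circ\eta^S_X=\eta_X,\qquad w\circ\mu^S_X=\mu_X\circ Tw\circ t_X\circ Sw.$$

Write t⁽ⁿ⁾: STⁿ → TⁿS for the iterate of t.

**Theorem** ([BS1, Theorem 1.10]). *For ordinary categories, these data make Z(X) para-cocyclic, with*

$$\tau_n=\Pi T^nw\circ\Pi t^{(n)}_X\circ i_{T^nX}. \tag{2}$$

Later work has analysed this construction in detail.

- Böhm and Ştefan [BS2] made it functorial in all the data. Under invertibility hypotheses, they realised cyclic duality through liftings of monads.
- Kowalzig, Krähmer and Slevin [KKS] obtained the distributive laws from adjunctions, described w as a (co)algebra structure, and gave a criterion for cyclicity.
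- Garner, Lack and Slevin [GLS] interpreted it as a cap product in lax Hochschild theory. They also showed that duplicial structures are transposition morphisms for the two décalage comonads. That description replaces 𝓜, T and X by other data.
- Bartulović, Boiquaye and Krähmer [BBK] described i as an opcoalgebra structure, under hypotheses which force the distributive law to be invertible.

All these results concern ordinary categories and keep the second (co)monad. To my knowledge, it was not known whether (2) gives all structures for given (T, Π, X), and there was no homotopy coherent version of the theorem.

### New results

For ordinary categories, a **frame** for (T, Π) consists of:

- a category 𝓝 with a monad T′;
- a functor P: 𝓝 → 𝓜 with PT′ = TP, Pμ′ = μP and Pη′ = ηP;
- an associative and unital right action ρ: ΠPT′ → ΠP.

A **transposition** on X is a T′-algebra Y together with an isomorphism of T-algebras PY ≅ (TX, μ_X). The functor P need not be faithful or have an adjoint. Section 3 gives the definitions for ∞-categories.

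Let 𝓦(𝓝) be the (∞-)category of objects X equipped with a transposition. Let 𝓓 be that of objects X equipped with a para-cocyclic structure on Z(X).

**Theorem A (construction and classification).** *Let T be a homotopy coherent monad on an ∞-category 𝓜, and let Π: 𝓜 → 𝓒 be any functor.*

1. *Every frame determines a functor 𝓦(𝓝) → 𝓓 over 𝓜. Thus a transposition on X makes Z(X) coherently para-cocyclic.*
2. *There is a frame 𝓝_Π, depending only on (T, Π), for which this functor is an equivalence.*
3. *For ordinary categories, admissible septuples are exactly the frames in which P is the forgetful functor 𝓜^S → 𝓜 of a monad. For these frames, part 1 gives formula (2).*

The next result is a converse to the Böhm–Ştefan theorem in its original terms.

**Theorem B (universal septuple).** *Suppose that 𝓜 and 𝓒 are both presentable, or that their opposites are. If T and Π have left adjoints, then 𝓝_Π → 𝓜 is monadic. If they have right adjoints, it is comonadic.*

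*In the first case, if 𝓜 and 𝓒 are ordinary categories, there is a single admissible septuple such that, for every X, formula (2) is a bijection*

$$\{\text{transposition morphisms } SX\to TX\}\;\cong\;\{\text{para-cocyclic structures on } Z(X)\}.$$

By duality, this covers every coring over every base algebra, in the setting used in [BS1] for (co)module corings of bialgebroids (Corollary 5.1). The hypothesis on adjoints cannot be dropped.

**Theorem C (sharpness).** *Let A be an algebra over a field k. Take 𝓜 = 𝓒 = Vect_k, T = A⊗– and Π = id. The following are equivalent.*

1. *A is finite-dimensional.*
2. *For every X, every para-cocyclic structure on A^{⊗•+1}⊗X has the form (2) for some admissible septuple.*
3. *For every X, every cocyclic structure on A^{⊗•+1}⊗X has that form.*

So Theorem A is strictly stronger than [BS1, Theorem 1.10], already for vector spaces.

The homotopical input is a pushout decomposition of the duplicial category (Theorem 2.1). Its 1-categorical version is the known presentation by an extra degeneracy [DK]. The new point is that it holds in ∞-categories. Section 7 gives a form of the construction that needs no higher coherence data as input, and applies it to ring spectra.

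**Conventions.** An ∞-category is a quasi-category, and ordinary categories are identified with their nerves. For ordinary categories, "presentable" means locally presentable. Restriction Fun(B, 𝓒) → Fun(B′, 𝓒) along an inclusion of simplicial sets is a Joyal fibration, so strict pullbacks along it are homotopy pullbacks.

## 2. The duplicial category is a homotopy pushout

The paracyclic category Λ_∞ has objects [n] for n ≥ 0. A morphism [m] → [n] is a nondecreasing map f: ℤ → ℤ with f(j+m+1) = f(j)+n+1. We record f by the sequence (a₀, …, a_m) = (f(0), …, f(m)). The sequences that occur are exactly those with

$$a_0\le a_1\le\dots\le a_m\le a_0+n+1.$$

We use four subcategories, each containing all objects.

| Category | Condition on morphisms |
|---|---|
| K | a_m ≤ n |
| Δ | a₀ ≥ 0 and a_m ≤ n |
| ∇ | a_m = n |
| Δ_⊤ = Δ ∩ ∇ | a₀ ≥ 0 and a_m = n |

Here Δ is the simplex category. The duplicial category K is generated by Δ and the maps τ: [n] → [n], τ(j) = j−1. Functors from K to an ordinary category are exactly para-cocyclic objects ([DK]; see also [GLS, §2.3]). For an ∞-category 𝓒, a *para-cocyclic object* is by definition a functor K → 𝓒.

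Restricting f to {−1, …, m} identifies ∇ with the category of finite ordinals having at least two elements and maps preserving both endpoints. Hence ∇ ≅ Δ^{op}.

Let e: [n+1] → [n] be the morphism (−1, 0, …, n) of ∇. If δ_j denotes the usual coface map, then

$$e\delta_0=\mathrm{id},\qquad e\delta_{n+1}=\tau. \tag{3}$$

The first relation takes place in ∇.

**Theorem 2.1.** *The inclusions exhibit K as the pushout of Δ ← Δ_⊤ → ∇ in ∞-categories. Equivalently, for every ∞-category 𝓒, restriction is an equivalence*

$$\mathrm{Fun}(K,\mathcal C)\xrightarrow{\ \simeq\ }\mathrm{Fun}(\Delta,\mathcal C)\times_{\mathrm{Fun}(\Delta_\top,\mathcal C)}\mathrm{Fun}(\nabla,\mathcal C).$$

*Proof.* Let 𝓟 be the pushout and q: 𝓟 → K the induced functor. We may construct 𝓟 as an inner anodyne extension of the union of the nerves of Δ and ∇. Then q is bijective on objects, and it remains to prove that it is fully faithful.

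Fix n, and let H be the presheaf K(q(–), [n]) on 𝓟. By the Yoneda lemma, it suffices to show that for every presheaf of spaces W on 𝓟, evaluation at id_{[n]} is an equivalence

$$\mathrm{Map}(H,W)\to W_n:=W([n]).$$

Passing to presheaves turns pushouts into pullbacks. Therefore

$$\mathrm{Map}(H,W)\simeq \mathrm{Map}_\Delta(H,W)\times_{\mathrm{Map}_{\Delta_\top}(H,W)}\mathrm{Map}_\nabla(H,W), \tag{4}$$

where the subscripts indicate restriction and all limits of spaces are homotopy limits. For k ≥ 0, put

$$x_k=\tau^k=(-k,\dots,n-k)\in H_n,\qquad y_k=x_ke=(-k-1,\dots,n-k)\in H_{n+1}.$$

We compute the three terms of (4).

*Restriction to ∇.* An element of H_m with a_m = n−k equals x_k g for a unique g ∈ ∇([m],[n]). So H|∇ is the coproduct of the representables generated by the x_k. Evaluation at these elements gives

$$\mathrm{Map}_\nabla(H,W)\simeq\prod_{k\ge0}W_n.$$

*Restriction to Δ_⊤.* An element with a_m = n−k has a₀ ≥ −k−1. It equals y_k g for a unique g ∈ Δ_⊤([m],[n+1]), namely g(j) = a_j+k+1. So evaluation at the y_k gives

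$$\mathrm{Map}_{\Delta_\top}(H,W)\simeq\prod_{k\ge0}W_{n+1}.$$

The map to this space from Map_∇(H,W) is ∏e\*, because y_k = x_k e.

*Restriction to Δ.* The simplicial set H|Δ consists of the nondecreasing sequences contained in one of the intervals {−k−1, …, n−k}. It is therefore the union of the (n+1)-simplices y_k. For k ≥ 1, the simplex y_k meets the union of its predecessors exactly in the face

$$y_k\delta_0=x_k=y_{k-1}\delta_{n+1}.$$

Pushouts of sets along injections, and increasing unions of sets, are also colimits in spaces. Hence Map_Δ(H,W), with its map to ∏W_{n+1}, is the equaliser of

$$\prod_{k\ge0}W_{n+1}\rightrightarrows\prod_{k\ge1}W_n,$$

where the two maps send (v_k) to (δ₀\*v_k) and to (δ\*_{n+1}v_{k−1}).

Substituting these descriptions into (4) identifies Map(H,W) with the limit of the infinite zigzag

$$W_n\xrightarrow{\delta_{n+1}^*e^*}W_n\xleftarrow{\delta_0^*e^*}W_n\xrightarrow{\delta_{n+1}^*e^*}W_n\xleftarrow{\delta_0^*e^*}\cdots.$$

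Projection to the first term is evaluation at x₀ = id. Each backward arrow is an equivalence, since eδ₀ = id in ∇. The limit is thus the limit of a tower of iterated pullbacks that starts at Wₙ and whose transition maps are equivalences. So the projection is an equivalence. ∎

## 3. Frames and the classification

### Coherent definitions

Let Δ₊ be the strict monoidal category of finite ordinals, including the empty one, under ordinal sum ⊕. Let Δ_⊥ be the category of nonempty finite ordinals and maps preserving the least element. Ordinal sum makes the simplicial monoid Δ₊ act on Δ_⊤ from the left and on Δ_⊥ from the right. The formulas below are identities between simplices of any given dimension.

We use the model of Riehl and Verity [RV, §6].

- A *homotopy coherent monad* on 𝓜 is a left action of Δ₊ on 𝓜. We put T = [0]·–.
- Its ∞-category of algebras Alg(𝓜) is the simplicial set of Δ₊-equivariant maps Δ_⊤ → 𝓜.
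- The free algebra functor F: 𝓜 → Alg(𝓜) is given by (FX)(J) = J·X.

For ordinary categories these are the usual notions. For the comparison with Lurie's monads, see [H].

The cosimplicial object Z(X) is J ↦ Π(J·X), and we define

$$\mathcal D=\mathcal M\times_{\mathrm{Fun}(\Delta,\mathcal C)}\mathrm{Fun}(K,\mathcal C).$$

The fibre of 𝓓 over X is the space of para-cocyclic structures on Z(X). For ordinary categories it is a set.

**Definition 3.1.** A *frame* for (T, Π) consists of an ∞-category 𝓝 with a homotopy coherent monad T′, a Δ₊-equivariant functor P: 𝓝 → 𝓜, and a functor Θ: Δ_⊥ × 𝓝 → 𝓒 such that

$$\Theta([0],Y)=\Pi PY,\qquad \Theta(I\oplus L,Y)=\Theta(I,L\cdot Y)\quad (L\in\Delta_+).$$

We define 𝓦(𝓝) as the homotopy pullback of

$$\mathcal M\xrightarrow{F}\mathrm{Alg}(\mathcal M)\xleftarrow{P}\mathrm{Alg}(\mathcal N).$$

The functor Θ is a coherent right T′-action on ΠP. For ordinary categories it amounts to the action ρ = Θ([1] → [0], –) of the introduction.

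**Lemma 3.2.** *Ordinal sum induces an isomorphism of simplicial sets Δ_⊥ ⊗_{Δ₊} Δ_⊤ ≅ ∇, where the left side is the degreewise balanced product. The inclusion Δ_⊤ ⊂ ∇ is J ↦ [0]⊕J.*

*Proof.* A p-simplex of ∇ is a chain I₀ → … → I_p of endpoint-preserving maps, with |I_p| ≥ 2. Take the preimages of the least element, of the interior, and of the greatest element of I_p. This writes the chain uniquely as c′⊕c⊕c″, where:

- c′ is a p-simplex of Δ_⊥ ending in [0];
- c is a p-simplex of Δ₊;
- c″ is a p-simplex of Δ_⊤ ending in [0].

In the same way, p-simplices of Δ_⊥ are uniquely of the form c′⊕c, and those of Δ_⊤ are uniquely of the form c⊕c″. This proves the first claim. The second holds because the inclusion adjoins the point −1. ∎

### Proof of Theorem A(1)

By Lemma 3.2, the formula

$$\mathrm{Bar}(\mathbf Y)(I\oplus J)=\Theta(I,\mathbf Y(J))$$

defines a functor Bar: Alg(𝓝) → Fun(∇, 𝓒). It is the two-sided bar construction. Since Θ([0], –) = ΠP, the following square commutes strictly:

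$$\begin{array}{ccc}
\mathrm{Alg}(\mathcal N)&\xrightarrow{\ \mathrm{Bar}\ }&\mathrm{Fun}(\nabla,\mathcal C)\\
{\scriptstyle P}\downarrow&&\downarrow{\scriptstyle \mathrm{res}}\\
\mathrm{Alg}(\mathcal M)&\xrightarrow{\ \Pi\circ-\ }&\mathrm{Fun}(\Delta_\top,\mathcal C).
\end{array}\tag{5}$$

Moreover, Π∘FX is the restriction of Z(X) to Δ_⊤. Thus (5) induces a functor over 𝓜

$$\mathcal W(\mathcal N)\longrightarrow \mathcal M\times_{\mathrm{Fun}(\Delta_\top,\mathcal C)}\mathrm{Fun}(\nabla,\mathcal C)\;\simeq\;\mathcal D, \tag{6}$$

where the equivalence is a base change of Theorem 2.1. ∎

We record the resulting operator. Let Y = **Y**([0]) be the underlying object of the T′-algebra, and identify PY with TX. Under Lemma 3.2, e is the ordinal sum of [1] → [0] and id_{[n]}, so it acts as ρ_{T′ⁿY}. By (3),

$$\tau_n=\rho_{T'^nY}\circ\Pi T^{n+1}\eta_X. \tag{7}$$

### Proof of Theorem A(2)

If Δ₊ acts on a simplicial set E from the right, it acts on Fun(E, 𝓒) from the left by (L·G)(I) = G(I·L). Consider the equivariant functors

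$$\mathcal M\xrightarrow{\ \Phi\ }\mathrm{Fun}(\Delta_+,\mathcal C)\xleftarrow{\ r\ }\mathrm{Fun}(\Delta_\bot,\mathcal C), \tag{8}$$

given by Φ(Y)(L) = Π(L·Y) and r(G)(L) = G([0]⊕L).

Let 𝓝_Π be their strict pullback. Since r is a Joyal fibration, 𝓝_Π is an ∞-category and is also the homotopy pullback. It inherits a Δ₊-action, and it is a frame with

$$P(Y,G)=Y,\qquad \Theta(I,(Y,G))=G(I).$$

An object of 𝓝_Π is an object Y together with a system of extra codegeneracies on the augmented cosimplicial object ΠT^•Y.

The functor Alg(–) preserves strict pullbacks. By the exponential law,

$$\mathrm{Alg}(\mathrm{Fun}(E,\mathcal C))\cong\mathrm{Fun}(E\otimes_{\Delta_+}\Delta_\top,\mathcal C).$$

Apply this to E = Δ₊ and E = Δ_⊥, and use Lemma 3.2. The result is

$$\mathrm{Alg}(\mathcal N_\Pi)\cong \mathrm{Alg}(\mathcal M)\times_{\mathrm{Fun}(\Delta_\top,\mathcal C)}\mathrm{Fun}(\nabla,\mathcal C),$$

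with projections P and Bar. So for this frame, (5) is a strict pullback along a Joyal fibration, and hence a homotopy pullback. Therefore (6) is an equivalence. ∎

## 4. Admissible septuples are the monadic frames

We prove Theorem A(3). All categories in this section are ordinary. Fix a monad S on 𝓜, and let P: 𝓜^S → 𝓜 be the forgetful functor.

**The distributive law.** By Beck's theorem [Be], distributive laws t: ST → TS correspond bijectively to liftings T′ of the monad T along P. The lifting is T′(Y,a) = (TY, Ta∘t_Y).

**The transformation i.** This step is of the kind suggested in [KKS, Remark 3.6] and studied in [BBK]. With the lifting T′, it needs no invertibility.

For any functor G: 𝓜 → 𝓒 there is a bijection

$$\mathrm{Nat}(G,\Pi S)\cong\mathrm{Nat}(GP,\Pi P),\qquad j\mapsto\hat\jmath,\qquad \hat\jmath_{(Y,a)}=\Pi a\circ j_Y.$$

Its inverse evaluates at the free algebra SY and precomposes with Gη^S_Y. Given i: ΠT → ΠS, put ρ = î: ΠPT′ → ΠP.

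Under this bijection, the two sides of the first equation in (1) become ρ∘ΠPη′ and the identity. The left side of the second equation becomes ρ∘ΠPμ′. Its right side becomes ρ∘ρT′, because

$$\begin{aligned}
\rho_{(Y,a)}\circ\rho_{T'(Y,a)}
&=\Pi a\circ i_Y\circ\Pi Ta\circ\Pi t_Y\circ i_{TY}\\
&=\Pi(a\circ Sa)\circ i_{SY}\circ\Pi t_Y\circ i_{TY}\\
&=\Pi a\circ(\Pi\mu^S\circ iS\circ\Pi t\circ iT)_Y .
\end{aligned}$$

Thus (1) holds exactly when ρ is a right action. This identifies admissible septuples with frames on P.

**Transpositions.** An S-action transports uniquely along an isomorphism. So the groupoid of transpositions on X is equivalent to the set of S-actions α on TX for which μ_X: T′(TX,α) → (TX,α) is a map of S-algebras. That condition reads

$$\mu_X\circ T\alpha\circ t_{TX}=\alpha\circ S\mu_X.$$

By [BS1, Proposition 1.9], which is based on a result of Burroni, such actions correspond bijectively to transposition morphisms via w = α∘Sη_X.

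**The operator.** The S-action on T′ⁿ(TX,α) is Tⁿα∘t⁽ⁿ⁾_{TX}. By (7) and naturality,

$$\begin{aligned}
\tau_n&=\Pi T^n\alpha\circ\Pi t^{(n)}_{TX}\circ i_{T^{n+1}X}\circ\Pi T^{n+1}\eta_X\\
&=\Pi T^n(\alpha\circ S\eta_X)\circ\Pi t^{(n)}_X\circ i_{T^nX}.
\end{aligned}$$

This is (2). ∎

## 5. The universal septuple

We use two standard results.

- Limits of presentable ∞-categories along left adjoints, or along right adjoints, are computed in ∞-categories. In particular, the projections are again left adjoints, respectively right adjoints [HTT, 5.5.3.13 and 5.5.3.18].
- A right adjoint P is monadic if it is conservative and every P-split simplicial object has a colimit that P preserves [HA, 4.7.3.5].

**Proof of Theorem B.** Suppose that T and Π have left adjoints, and consider the diagram (8). In both cases of the hypothesis, 𝓒 is complete and cocomplete. The functor r preserves all limits and colimits. It is conservative, because L ↦ [0]⊕L is bijective on objects. Hence its pullback P: 𝓝_Π → 𝓜 is conservative.

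*P has a left adjoint.* First let 𝓜 and 𝓒 be presentable. Then T and Π preserve limits and κ-filtered colimits for some κ, and therefore so does Φ. By the adjoint functor theorem, Φ and r are right adjoints. So P is a right adjoint.

Now let 𝓜^{op} and 𝓒^{op} be presentable. Then Φ^{op} and r^{op} preserve colimits, so they are left adjoints. Hence P^{op} is a left adjoint, and again P is a right adjoint.

*Split simplicial objects.* Let (Y_•, G_•) be a simplicial object of 𝓝_Π such that Y_• is split. Then Y_• has a colimit preserved by every functor, in particular by Φ. The diagram G_• has a colimit preserved by r.

The two colimit cones therefore have equivalent images in Fun(Δ₊, 𝓒), and together they define a cone in 𝓝_Π. Mapping spaces in a pullback are pullbacks of mapping spaces, so this is a colimit cone. By construction P preserves it.

Thus P is monadic. If T and Π have right adjoints, the same argument applied to the opposite of (8) shows that P^{op} is monadic, so P is comonadic.

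Finally, suppose that 𝓜 and 𝓒 are ordinary and that P is monadic, with monad S. Both P and 𝓜^S → 𝓜 lift isomorphisms uniquely. So the comparison equivalence 𝓝_Π → 𝓜^S is an isomorphism over 𝓜. By Theorem A(3), the frame 𝓝_Π comes from an admissible septuple. Taking homotopy fibres over X in Theorem A(2) gives the stated bijection. ∎

Passing to opposite categories gives the following.

**Corollary 5.1.** *Let 𝓜 and 𝓒 be locally presentable categories. Let T be a colimit-preserving comonad on 𝓜, and let Π: 𝓜 → 𝓒 preserve colimits. There is one dual admissible septuple whose transposition morphisms TX → SX correspond bijectively, for every X, to the para-cyclic structures on ΠT^{•+1}X.*

*In particular, let C be any coring over any algebra R. Take T = C⊗_R– and Π = R⊗_{Rᵉ}– on R-bimodules. Then all para-cyclic structures on the cyclic tensor products*

$$C\,\widehat\otimes_R\cdots\widehat\otimes_R\,C\,\widehat\otimes_R\,X$$

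*arise, each exactly once, from a dual admissible septuple depending only on the R-coring C.*

For an R-ring A, the monad A⊗_R– and the same functor Π have right adjoints. Theorem B then says that the universal frame comes from a *comonad* on R-bimodules. The next section shows that second monads do not suffice in this case.

## 6. Proof of Theorem C

If A is finite-dimensional, then A⊗– has a left adjoint. So 1 ⇒ 2 follows from Theorem B, and 2 ⇒ 3 is trivial. We assume that A is infinite-dimensional and disprove 3.

**Step 1: a finiteness property of formula (2).** Take any admissible septuple; the monad S need not be additive. Put

$$\theta=t\circ iT:\ A\otimes A\otimes(-)\longrightarrow A\otimes S(-).$$

Fix a, b ∈ A. Evaluating at the vector space k, we have θ_k(a⊗b) ∈ V⊗S(k) for some finite-dimensional subspace V ⊂ A. Naturality with respect to the maps k → X shows that θ_X(a⊗b⊗x) ∈ V⊗SX for all x ∈ X. Since τ₁ = (A⊗w)∘θ_X,

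$$\tau_1(a\otimes b\otimes X)\subset V\otimes A\otimes X. \tag{9}$$

**Step 2: a family of cocyclic structures.** The cosimplicial vector space A^{⊗•+1} is cocyclic under rotation of the tensor factors [BS1, Corollary 1.17]. In degree 1, rotation is the flip. We conjugate this structure by cosimplicial automorphisms.

Choose a basis of A containing distinct elements 1, a, b, c₁, c₂, …. Let λ: A⊗A → k be the coefficient of b⊗a. It vanishes on 1⊗A, on A⊗1 and on a⊗b.

Let (N, d) be the normalised cochain complex of A^{⊗•+1}. Thus N⁰ = A, and N¹ is the kernel of the multiplication. Put

$$\omega_j=c_j\otimes a-1\otimes c_ja\in N^1.$$

Then λ(ω_j) = 0.

Suppose z ∈ A⊗A satisfies dz = 0. Apply a linear functional ε with ε(1) = 1 to the first tensor factor of this equation. This gives z = 1⊗u − u⊗1, where u = (ε⊗id)z. Hence λ(z) = 0. It follows that λ|N¹ = λ′∘d for some functional λ′ on N².

Define E_j: N → N by

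$$E_j^1(z)=\lambda(z)\,\omega_j,\qquad E_j^2(z)=\lambda'(z)\,d\omega_j,$$

and by zero in all other degrees. This is a cochain map, because λd = 0 on N⁰, λ′d = λ on N¹, and d² = 0. Its square is zero, because λ′(dω_j) = λ(ω_j) = 0. So id + E_j is an automorphism of N.

By the Dold–Kan correspondence, id + E_j comes from a cosimplicial automorphism φ_j of A^{⊗•+1}. This automorphism is the identity in degree 0, so it fixes the image 1⊗A of the zeroth coface pointwise. Since A⊗A = N¹ ⊕ (1⊗A), we get

$$\varphi_j(z)=z+\lambda(z)\omega_j\qquad (z\in A\otimes A).$$

Conjugating rotation by φ_j gives a cocyclic structure τ⁽ʲ⁾ on the same cosimplicial vector space, with

$$\tau^{(j)}_1(a\otimes b)=\varphi_j(b\otimes a)=b\otimes a+\omega_j.$$

**Step 3: the direct sum.** Let X have basis x₁, x₂, …, and give A^{⊗•+1}⊗X the cocyclic structure ⊕_j τ⁽ʲ⁾. Then

$$\tau_1(a\otimes b\otimes x_j)=\big((b+c_j)\otimes a-1\otimes c_ja\big)\otimes x_j.$$

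Suppose (9) held. Taking the coefficient of a⊗x_j in the last two factors would give b + c_j ∈ V + k·1 for every j. This is impossible, since the elements b + c_j are linearly independent. So this cocyclic structure comes from no admissible septuple. ∎

## 7. Coherent structures in practice

Frames are strict objects. The following version of the construction takes as input only functors and equivalences, with no higher coherences to check.

**Theorem 7.1.** *Consider a square of ∞-categories, with a given equivalence FP ≃ QF′:*

$$\begin{array}{ccc}
\mathcal N&\xrightarrow{F'}&\mathcal B'\\
{\scriptstyle P}\downarrow&&\downarrow{\scriptstyle Q}\\
\mathcal M&\xrightarrow{F}&\mathcal B .
\end{array}$$

*Suppose that F and F′ have right adjoints U and U′, and that the mate PU′ → UQ is invertible. Suppose also given:*

- *functors Π: 𝓜 → 𝓒 and Π′: 𝓑′ → 𝓒, with an equivalence Π′F′ ≃ ΠP;*
- *objects X ∈ 𝓜 and X′ ∈ 𝓑′, with an equivalence QX′ ≃ FX.*

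*Then the cosimplicial object Π(UF)^{•+1}X extends to a functor K → 𝓒. The restriction of this functor to ∇ ≅ Δ^{op} is equivalent to the bar construction Π′(F′U′)^{•+1}X′.*

*Proof.* We use that every adjunction of quasi-categories extends, uniquely up to homotopy, to a simplicial functor on the free adjunction f ⊣ u [RV, §§4.3–4.4]. In the free adjunction [SS], the words (uf)^{n+1}, (uf)ⁿu and (fu)^{n+1}, for n ≥ 0, span copies of Δ, Δ_⊤ and ∇ respectively. Composing with f on the right gives the inclusion Δ_⊤ ⊂ Δ. Composing with f on the left gives Δ_⊤ ⊂ ∇.

Let 𝓔 → Δ¹ and 𝓕 → Δ¹ be the cocartesian fibrations classified by P and Q. The square gives a functor F♯: 𝓔 → 𝓕 over Δ¹ that preserves cocartesian edges. It has right adjoints fibrewise, so it has a right adjoint U♯ over Δ¹, by the dual of [HA, 7.3.2.6]. The invertibility of the mate says that U♯ also preserves cocartesian edges.

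Extend F♯ ⊣ U♯ to a homotopy coherent adjunction. The fibres are full subcategories respected by both functors. So this restricts to homotopy coherent adjunctions F′ ⊣ U′ and F ⊣ U.

The equivalence QX′ ≃ FX determines a cocartesian edge X′ → FX in 𝓕. Applying the words (uf)ⁿu to it gives a map Δ_⊤ × Δ¹ → 𝓔 whose components are cocartesian edges. This yields an equivalence of Δ_⊤-diagrams

$$P(U'F')^\bullet U'X'\simeq (UF)^\bullet UFX.$$

Apply Π and use ΠP ≃ Π′F′. The left side becomes the restriction to Δ_⊤ of Π′(F′U′)^{•+1}X′. The right side becomes the restriction of Π(UF)^{•+1}X. Theorem 2.1 glues these two diagrams to a functor on K. ∎

**Corollary 7.2.** *Let R → A be a map of E₁-ring spectra, and let X be an R-bimodule. Every extension of the (A,R)-bimodule A⊗_R X to an (A,A)-bimodule makes the cosimplicial spectrum*

$$[n]\longmapsto \mathrm{THH}\big(R;\,A^{\otimes_R(n+1)}\otimes_RX\big)$$

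*coherently para-cocyclic.*

*Proof.* Let 𝓜, 𝓑, 𝓝 and 𝓑′ be the ∞-categories of bimodules over (R,R), (A,R), (R,A) and (A,A) respectively. Let F and F′ be A⊗_R–, and let P and Q restrict the right action. The mate compares the two orders of restricting the left and right actions, so it is invertible.

Take Π = THH(R;–) and Π′ = THH(A;–). Cyclic invariance of Hochschild homology gives a natural equivalence THH(A; A⊗_R Y) ≃ THH(R; Y): both sides are the tensor product of A and Y over R⊗A^{op}. Now apply Theorem 7.1. ∎

This is the analogue for ring spectra of the para-cocyclic module in [BS1, Theorem 1.16]. There, by [BS1, Proposition 1.9], a transposition map is exactly such an extension of the bimodule structure.

Finally, the cocyclic quotient of [BS1, Corollary 1.11] also has a coherent version. Let Λ be Connes' cyclic category, obtained from Λ_∞ by identifying each f: [m] → [n] with τ^{n+1}f.

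**Proposition 7.3.** *Let Z: K → 𝓒 be a para-cocyclic object of an ∞-category.*

1. *If every τₙ is an equivalence, then Z extends to Λ_∞.*
2. *If the coequaliser of τₙ^{n+1} and id exists for every n, these coequalisers form a cocyclic object. It is the left Kan extension of Z along K → Λ.*

*Proof.* We use the pointwise formula for left Kan extensions. We also use the criterion that a functor is cofinal if its comma categories under all objects are weakly contractible [HTT, 4.1.3.1].

For 1, consider the comma category of K → Λ_∞ over [n]. It contains the sequence of objects ([n], τ^{−k}), k ≥ 0, with transition maps τ. An object ([m], f) has a map to the k-th term exactly when τᵏf ∈ K, and that map is unique. This happens for all sufficiently large k, so the sequence is cofinal.

The left Kan extension therefore takes [n] to the colimit of the sequence Zⁿ → Zⁿ → … with transition maps τₙ. These maps are equivalences. So the colimit exists, and the Kan extension restricts to Z.

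For 2, consider the comma category of K → Λ over [n]. Its full subcategory on ([n], id) is the free monoid on τ^{n+1}. The lifts to K of a morphism g: [m] → [n] of Λ are the distinct maps τ^{j(n+1)}f, j ≥ 0, where f is the largest lift. So the comma category of this subcategory under ([m], g) is the poset ℕ, which is weakly contractible.

The subcategory is therefore cofinal. A colimit over the free monoid on one generator is the coequaliser of that generator and the identity, which proves the claim. ∎
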